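\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Property}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}

\begin{document}

\begin{center}
{\LARGE\sffamily Well-bred vertex operators:\\[.4ex]
non-unitary $R$-matrices\\[.4ex]
and non-vanishing central charge}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ragoucy realized the centerless quantum group of a unitary $R$-matrix by a
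recursively defined vertex operator in the Zamolodchikov-Faddeev algebra. We
give this operator in closed form, for every solution of the Yang-Baxter
equation: neither unitarity nor invertibility is needed.

We then answer his question about the central charge. For $C^2$ unitary
$R$-matrices $R$ and $R^*$ with values in the unitary matrices, the relation
$RLL=LLR^*$ is realized by a unitary, strongly continuous vertex operator with
zero modes if and only if $R$ and $R^*$ have the same type, a pair of integers
read off at coinciding spectral parameters. For regular $R$-matrices the
condition always holds and the realization can be made faithful.

The examples include $\cu_q(gl_N)$, and the elliptic algebra
$\ca_{q,p}(\widehat{gl_2})$ at real central charge $c$, where zero modes are
unavoidable as soon as $c\neq0$.
\end{abstract}

\section{Introduction}

This paper is about realizing quantum groups as integrals of motion of the
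hierarchy attached to a Zamolodchikov-Faddeev (ZF) algebra $\ca_R$ \cite{ZF}.
The main theorem of \cite{Rag} states that, when $R$ obeys the Yang-Baxter
equation and $R_{12}R_{21}=\II$, exactly one normal ordered series
$T=\II+\cdots$ acts on the ZF generators through $R$. The coefficients of this
``well-bred vertex operator'' are given there by a recursion, and $T$ obeys
$RTT=TTR$. Two restrictions are pointed out in \cite{Rag}. Unitarity rules out
$\cu_q(sl_2)$, and the central charge has to vanish; the extension to
$RLL=LLR^*$ is left as an open question. As far as we know, both restrictions
remain in the later uses of these operators, such as \cite{bound,MR}.

We first remove unitarity and replace the recursion by a closed formula (theorem
\ref{th1}). The right oscillator algebra is the braided Weyl algebra of
\cite{Wor,Maj,BB}, see also \cite{JPS}. Series of a similar kind are known for
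the first Yangian generators \cite{MRSZ} and for the number operators of quons
\cite{MPS}.

Our main result, theorem \ref{th2}, concerns the central charge. The constant
term of the series must now be an operator, which we call the zero mode part. We
determine exactly for which $R^*$ a unitary and continuous realization exists.
The zero mode part is bilinear in two families of ZF-type operators, an idea due
to Miki \cite{Miki} and used at level one in \cite{FIJKMY,KLP}. In those works
the two families are intertwiners of highest weight modules of a specific
algebra; in the elliptic case they were obtained as formal series, by twisting
\cite{JKOS}. Here they are built from the $R$-matrix alone, as bounded operators
depending continuously on the spectral parameter.

Section \ref{s:def} collects the definitions. The closed formula is proved in
section \ref{s:T}, and the central charge is treated in section \ref{s:c}.
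Section \ref{s:hier} deals with the hierarchy and section \ref{s:ex} with
examples. Section \ref{s:concl} lists what remains open.

\section{Definitions and first properties\label{s:def}}

\subsection{$R$-matrices}

Let $X$ be a set of spectral parameters, $V=\CC^N$, and $P$ the flip of
$V\otimes V$. An \emph{$R$-matrix} is any function
$R:X\times X\to\mathrm{End}(V\otimes V)$ such that
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{ij}\equiv R_{ij}(k_i,k_j).
\label{YBE}
\end{equation}
It is \emph{unitary} if $R_{12}R_{21}=\II$, and \emph{physical} if in addition
every $R(k_1,k_2)$ is a unitary matrix. It is \emph{regular} if $R(k,k)=P$ for
all $k$.

Let $E_n$ be the space of functions $X^n\to V^{\otimes n}$, with $E_0=\CC$.
Points of $X^n$ are called words. An orbit $\nu$ of the permutation group
$\cs_n$ in $X^n$ is a multiset of $n$ parameters, and the functions on it form a
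finite dimensional space $E_\nu$. An operator on $E_n$ is \emph{local} if it is
given by a family of endomorphisms of the $E_\nu$. By (\ref{YBE}), the local
operators
\[
(b_if)(k_1,\ldots,k_n)=R_{i,i+1}(k_i,k_{i+1})\,P_{i,i+1}\,
f(\ldots,k_{i+1},k_i,\ldots)
\]
obey the braid relations. So the product $b_\sigma$ along a reduced expression
of $\sigma\in\cs_n$ depends only on $\sigma$. We set
$W_n=\sum_{\sigma\in\cs_n}b_\sigma$, and write $\omega_n$ for the $b_\sigma$ of
the longest permutation. Since $\omega_nb_i=b_{n-i}\omega_n$, it commutes with
$W_n$. Summing $b_\sigma$ over the shortest representatives of the cosets of
$\cs_j\times\cs_m$, on either side, gives operators $D_{j,m}$ and $D'_{j,m}$
with
\begin{equation}
W_{j+m}=(W_j\otimes W_m)\,D_{j,m}=D'_{j,m}\,(W_j\otimes W_m).\label{fact}
\end{equation}
For instance $D_{1,n-1}=\II+b_1+b_1b_2+\cdots+b_1\cdots b_{n-1}$. We also fix
local operators $G_n$ such that
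\begin{equation}
W_nG_nW_n=W_n.\label{G}
\end{equation}
They always exist: take the Moore-Penrose inverse on each $E_\nu$.

\subsection{ZF algebras}

We use the auxiliary space notation of \cite{Rag}: $a_1$ is the column
$(a_i(k_1))$, $a_1^\dag$ is the row $(a_i^\dag(k_1))$, and
$\delta_{12}=\delta(k_1-k_2)\sum_ie_i\otimes e_i^\dag$. We put
$a^\dag_{1\ldots n}=a_1^\dag\cdots a_n^\dag$ and $a_{n\ldots1}=a_n\cdots a_1$.
The parameters of contracted spaces are integrated over. The only property of
the integral that we use is $\int dk'\,\delta(k-k')f(k')=f(k)$, so it may also
be read as a sum, with a Kronecker $\delta$.

\begin{defi}[ZF algebra $\ca_R$]
For any $R$-matrix, $\ca_R$ is generated by the $a_i(k)$ and $a_i^\dag(k)$,
with the relations
\begin{gather}
a_1a_2^\dag=a_2^\dag R_{12}a_1+\delta_{12},\label{wick}\\
a^\dag_{1\ldots n}\,f=0\ \text{ if }W_nf=0,\qquad
g\,a_{n\ldots1}=0\ \text{ if }gW_n=0,\label{nich}
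\end{gather}
where $f\in E_n$ and $g$ is a linear form on some $E_\nu$.
\end{defi}

When $R$ is unitary, the $b_i$ represent $\cs_n$ and $W_n/n!$ projects on the
invariants. Then (\ref{nich}) reduces to $a_1a_2=R_{21}a_2a_1$ and
$a_1^\dag a_2^\dag=a_2^\dag a_1^\dag R_{21}$, and $\ca_R$ is the usual ZF
algebra.

The Fock space is $\cf_R=\bigoplus_n\cf_n$ with $\cf_n=E_n/\ker W_n$; the class
of $f$ stands for $a^\dag_{1\ldots n}f\,\Omega$. Creators act by tensoring on
the left. Annihilators act by $a_1f=D_{1,n-1}f$, viewed as a function of $k_1$
with values in $V\otimes\cf_{n-1}$. Both actions are well defined by
(\ref{fact}). The identity $D_{1,n}=\II+b_1(\II\otimes D_{1,n-1})$ is
(\ref{wick}). Iterating,
\begin{equation}
a_{j\ldots1}\,f=(W_j\otimes\II)\,D_{j,n-j}\,f,\label{aaa}
\end{equation}
so that (\ref{nich}) holds as well.

\subsection{Vertex operators}

A \emph{normal ordered series} is a formal sum
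$\sum_{n\geq0}a^\dag_{1\ldots n}M_na_{n\ldots1}$ with $M_n$ local. Only its
terms with $n\leq p$ act on $\cf_p$.

\begin{lem}\label{faith}
If a normal ordered series vanishes on $\cf_R$, each of its terms vanishes in
$\ca_R$. The same holds for series with one additional creator or annihilator
in each term.
\end{lem}
\prf
Suppose the terms of order less than $n$ vanish. By (\ref{aaa}) the series acts
on $\cf_n$ as $M_nW_n$, so $W_nM_nW_n=0$. Write
$M_n=(\II-G_nW_n)M_n+G_nW_nM_n$. The first summand is killed by $W_n$ on the
left and the second by $W_n$ on the right, so both give zero by (\ref{nich}).
With an additional oscillator, $W_{n+1}$ replaces $W_n$ on one side and the
argument is unchanged.
\finprf

\begin{defi}[Well-bred vertex operators]
Let $\ch\neq0$ be a vector space. Its endomorphisms, called zero modes, commute
with $\ca_R$. A vertex operator $L(k)$ is an $N\times N'$ matrix of normal
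ordered series whose coefficients take values in the zero modes. It is
well-bred if
\begin{equation}
L_\infty a_1^\dag=a_1^\dag R_{\infty1}L_\infty
\qquad\text{and}\qquad
a_1L_\infty=R_{\infty1}L_\infty a_1.\label{wb}
\end{equation}
\end{defi}

Such an operator acts on $\cf_R\otimes\ch$, and lemma \ref{faith} still applies.
The definition of \cite{Rag} is the case where $R$ is unitary, $\ch=\CC$ and the
constant term is $\II$.

\section{Construction of well-bred vertex operators\label{s:T}}

We set $\Gamma_n=R_{\infty1}R_{\infty2}\cdots R_{\infty n}$ and $\Gamma_0=\II$.
By (\ref{YBE}), $\Gamma_n$ commutes with every $b_i$, so it acts on
$V\otimes\cf_n$.

\begin{lem}\label{char}
A vertex operator $L$ with constant term $K$ is well-bred if and only if it
acts on $\cf_n\otimes\ch$ as $\Gamma_nK_\infty$, for all $n$.
\end{lem}
\prf
By lemma \ref{faith}, (\ref{wb}) can be tested on the Fock space. Let $L^{[n]}$
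be the action on $\cf_n\otimes\ch$, so that $L^{[0]}=K_\infty$. The first
relation says $L^{[n]}=R_{\infty1}(\II\otimes L^{[n-1]})$, that is
$L^{[n]}=\Gamma_nK_\infty$. The second one then reads
$D_{1,n-1}\Gamma_nK_\infty=\Gamma_nD_{1,n-1}K_\infty$, which is true.
\finprf

The next lemma is the antipode identity of the braided tensor algebra
\cite{Maj}. For a single $q$-oscillator it gives the projector of \cite{Kash}.

\begin{lem}\label{proj}
The series
$\Pi=\sum_{m\geq0}(-1)^m\,a^\dag_{1\ldots m}\,\omega_mG_m\,a_{m\ldots1}$
fixes $\Omega$ and vanishes on $\cf_n$ for $n\geq1$.
\end{lem}
\prf
By (\ref{G}), the image of $\omega_m(G_mW_m-\II)$ lies in $\ker W_m$. Hence, by
(\ref{aaa}) and (\ref{fact}), $\Pi$ acts on $\cf_n$ as
$\sum_{m=0}^n(-1)^m(\omega_m\otimes\II)D_{m,n-m}$. Let $n\geq1$, and call $j$ a
descent of $\sigma$ if $(j,j+1)\sigma$ is shorter than $\sigma$. Let $\Sigma_i$
be the sum of the $b_\sigma$ with descent set $\{1,\ldots,i\}$, and put
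$\Sigma_{-1}=\Sigma_n=0$. The product $(\omega_m\otimes\II)D_{m,n-m}$ is the sum
of the $b_\sigma$ for which $1,\ldots,m-1$ are descents and $m+1,\ldots,n-1$ are
not. It equals $\Sigma_{m-1}+\Sigma_m$, and the alternating sum vanishes.
\finprf

\begin{theo}\label{th1}
Let $R$ be any solution of (\ref{YBE}). For each matrix of zero modes $K(k)$
there is exactly one well-bred vertex operator with constant term $K$. It is
$L=TK$, where
\begin{equation}
T_\infty=\sum_{j,m\geq0}(-1)^m\,a^\dag_{1\ldots j+m}\,
\big(R_{\infty1}\cdots R_{\infty j}\,G_j\otimes\omega_mG_m\big)\,
a_{j+m\ldots1}.\label{T}
\end{equation}
One has $R_{12}T_1T_2=T_2T_1R_{12}$, and $T$ is invertible if $R$ is.
\end{theo}
\prf
Formula (\ref{T}) says
$T_\infty=\sum_ja^\dag_{1\ldots j}\,\Gamma_jG_j\,\Pi\,a_{j\ldots1}$. By lemma
\ref{proj}, only the term $j=n$ acts on $\cf_n$. It acts as $\Gamma_nG_nW_n$,
which is $\Gamma_n$ modulo $\ker W_n$. Existence and uniqueness now follow from
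lemmas \ref{char} and \ref{faith}.

The product $T_\infty T_{\infty'}$ acts on $\cf_n$ as the ordered product of the
$R_{\infty j}R_{\infty'j}$, and $n$ applications of (\ref{YBE}) give the
exchange relation. If $R$ is invertible, replacing $\Gamma_j$ by
$\Gamma_j^{-1}$ in (\ref{T}) gives $T^{-1}$.
\finprf

\begin{coro}\label{hecke}
Suppose $(b_1-Q)(b_1+1)=0$ for a number $Q$ such that
$[n]=1+Q+\cdots+Q^{n-1}$ is non-zero for all $n\geq1$. Then
\[
T_\infty=\sum_{j,m\geq0}\frac{(-1)^m\,Q^{m(m-1)/2}}{[j]!\,[m]!}\;
a^\dag_{1\ldots j+m}\,R_{\infty1}\cdots R_{\infty j}\,a_{j+m\ldots1}.
\]
The case $Q=1$ covers all unitary $R$-matrices, and gives the operator of
\cite{Rag} in closed form.
\end{coro}
\prf
One has $b_iW_n=W_nb_i=QW_n$, so $W_n^2=[n]!\,W_n$. Thus we may take
$G_n=1/[n]!$, and (\ref{nich}) allows us to replace each $b_i$ in $\omega_m$ by
$Q$.
\finprf

\begin{rmk}\label{other}\rm
Any sequence of local operators commuting with the $b_i$ may replace the
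$\Gamma_j$ in (\ref{T}). The resulting series acts on $\cf_R$ by these
operators.
\end{rmk}

\begin{rmk}\rm
The one remaining hypothesis is necessary. Computing $a_1T_\infty a_2^\dag$ in
two ways from (\ref{wick}) and (\ref{wb}) gives
\[
a_2^\dag\,(R_{12}R_{\infty2}R_{\infty1}-R_{\infty1}R_{\infty2}R_{12})\,
T_\infty\,a_1=0,
\]
and the lowest order term of this identity is (\ref{YBE}).
\end{rmk}

\section{Non-vanishing central charge\label{s:c}}

\subsection{Reduction to the zero modes}

Let $V'=\CC^{N'}$ and $R^*:X\times X\to\mathrm{End}(V'\otimes V')$. The star is
only a label; adjoints are denoted by $\dag$. We call \emph{solution for
$(R,R^*)$} a family of $N\times N'$ operator matrices $L(k)$ such that
\begin{equation}
R_{12}L_1L_2=L_2L_1R^*_{12}.\label{RLL}
\end{equation}
The algebra with generators $L_{ij}(k)$, $k\in X$, and relations (\ref{RLL}) is
denoted $\cu_{R,R^*}$.

\begin{prop}\label{dec}
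The well-bred vertex operator $L=TK$ is a solution for $(R,R^*)$ if and only if
$K$ is. If moreover $L$ is invertible and $\ch=\CC$, then $R(k_1,k_2)$ and
$R^*(k_1,k_2)$ are conjugate matrices for all $k_1,k_2$.
\end{prop}
\prf
One has $R_{12}L_1L_2=T_2T_1\,R_{12}K_1K_2$ and
$L_2L_1R^*_{12}=T_2T_1\,K_2K_1R^*_{12}$, and $T$ acts as $\II$ on $\Omega$. If
$\ch=\CC$, then $K_1K_2=K_2K_1$ is a numerical matrix, invertible when $L$ is.
\finprf

The oscillators of $\ca_R$ therefore carry no central charge, and the problem is
to construct $K$. Up to and including theorem \ref{th2}, $X$ is a real interval
(bounded or not) or a circle, and $R$ is physical and of class $C^2$.

For each $k$, the matrix $R(k,k)P$ is a unitary involutive solution of the braid
relation, so it makes $V^{\otimes n}$ an $\cs_n$-module. By
\cite[section 2]{LPW}, there are finitely many positive numbers
$x_1,\ldots,x_r$, $y_1,\ldots,y_s$ such that an $n$-cycle has trace
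$\sum_ix_i^n-\sum_j(-y_j)^n$ on $V^{\otimes n}$, for all $n\geq1$. By the
Frobenius formula, the multiplicity of a Young diagram $\lambda$ is the hook
Schur function $s_\lambda(x/y)$. It is non-zero if and only if $\lambda$ lies in
the \emph{hook} $\lambda_{r+1}\leq s$ \cite{BR}.

\begin{defi}[Type]
The pair $(r,s)$ is the type of $R$.
\end{defi}

The type is determined by the set of diagrams which occur. It does not depend on
$k$, because the multiplicities are continuous in $k$. A regular $R$-matrix has
type $(1,0)$. The inverse $R^{-1}$ is a physical $R$-matrix of the same type as
$R$, since $R(k,k)^{-1}P=P\,(R(k,k)P)\,P$.

Call an index $\alpha\in\{1,\ldots,r+s\}$ odd if $\alpha>r$, and even otherwise.
Let $\epsilon_{\alpha\beta}=-1$ if both indices are odd, and $+1$ otherwise. The
$R$-matrix of $r$ free bosons and $s$ free fermions is
$R^0=\sum\epsilon_{\alpha\beta}\,E_{\alpha\alpha}\otimes E_{\beta\beta}$. We look
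for a unitary solution $\Phi$ for $(R,R^0)$ on a Hilbert space $\ch$. For its
columns $\Phi_\alpha(k):\ch\to V\otimes\ch$, this means
\begin{gather}
\Phi_\alpha(k)^\dag\Phi_\beta(k)=\delta_{\alpha\beta},\qquad
\sum_\alpha\Phi_\alpha(k)\Phi_\alpha(k)^\dag=\II,\label{U}\\
R_{12}(k,l)\,\Phi_{\alpha,1}(k)\,\Phi_{\beta,2}(l)
=\epsilon_{\alpha\beta}\,\Phi_{\beta,2}(l)\,\Phi_{\alpha,1}(k).\label{E}
\end{gather}
Write (\ref{E}) with $\gamma$ in place of $\beta$, multiply by
$\Phi_{\beta,2}(l)^\dag$ on the left and by $\Phi_{\gamma,2}(l)^\dag$ on the
right, and sum over $\gamma$. This gives
\begin{equation}
\Phi_{\alpha,1}(k)\,\Phi_{\beta,2}(l)^\dag
=\epsilon_{\alpha\beta}\,\Phi_{\beta,2}(l)^\dag\,R_{12}(k,l)\,
\Phi_{\alpha,1}(k).\label{M}
\end{equation}

We shall twice \emph{pass to the limit} in the following standard sense. Suppose
that for each $m$ we have a Hilbert space, a unit vector $\psi_m$, and a family
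of contractions indexed by a fixed countable set. Along a subsequence, the
expectation in $\psi_m$ of every monomial in these operators and their adjoints
converges. The GNS construction then gives a family of contractions on a
separable Hilbert space, with a cyclic unit vector $\psi$, such that
$\|Z\psi\|=\lim\|Z\psi_m\|$ for every polynomial $Z$. In particular, $Z=0$ holds
in the limit if $\|ZZ'\psi_m\|\to0$ for every monomial $Z'$.

\subsection{Zero modes on a countable set}

\begin{lem}\label{discrete}
For any countable $Y\subset X$, equations (\ref{U}) and (\ref{E}) with
$k,l\in Y$ have a solution on a non-zero separable Hilbert space.
\end{lem}
\prf
Let $\lambda=(\lambda(k))_{k\in Y}$ be a family of Young diagrams with $n$ boxes
in all. A tableau $t$ of shape $\lambda$ is a numbering of the boxes by
$1,\ldots,n$ which \emph{decreases} along rows and columns. Its word
$(k_1,\ldots,k_n)$ records which diagram contains each number. Let $t^{(j)}$ be
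$t$ with $j$ and $j+1$ exchanged. If $k_j=k_{j+1}$, let $d$ be the content
(column minus row) of the box $j$ minus that of the box $j+1$; otherwise put
$d^{-1}=0$. Let $\ch_\lambda$ be the space of maps $h$ from tableaux to
$V^{\otimes n}$ such that, for all $t$ and $j$,
\begin{equation}
R_{j,j+1}(k_{j+1},k_j)\,P_{j,j+1}\,h(t)
=d^{-1}h(t)+\sqrt{1-d^{-2}}\;h(t^{(j)}).\label{young}
\end{equation}
When $t^{(j)}$ is not a tableau, $d=\pm1$ and the last term is absent.

The right hand side is Young's orthogonal form of the $\cs_n$-module induced
from the irreducible module $\bigotimes_k\lambda(k)$ of the stabilizer of a
word. The left hand side is the action of $b_j$ on $E_\nu$, a unitary module
induced from the module $V^{\otimes n}$ of the same stabilizer. So $\ch_\lambda$
is the multiplicity space of $\bigotimes_k\lambda(k)$ in $V^{\otimes n}$. Taking
a word whose equal letters are adjacent, we see that $\ch_\lambda\neq0$ exactly
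when every $\lambda(k)$ lies in the hook. Schur's lemma gives two more facts.
First, $\|h(t)\|$ is independent of $t$, and we take it as the norm of $h$.
Second, for each word, $V^{\otimes n}$ is the orthogonal sum of the spaces
$V_t=\{h(t)\}$, where $t$ runs over the tableaux of all shapes with that word.

Restricting $h$ to the tableaux which have $1$ in a given removable box is an
isometry $\ch_\lambda\to V\otimes\ch_{\lambda-\square}$. Hence
$V_t\subset V\otimes V_{t'}$, where $t'$ is $t$ with the box $1$ deleted and the
other numbers lowered by one. Comparing the orthogonal decompositions of
$V^{\otimes n}$ and of $V\otimes V^{\otimes(n-1)}$, we find that, for each shape
$\mu$ and each $k$, the restrictions add up to a unitary map
\begin{equation}
\bigoplus_{\square\ \text{addable to}\ \mu(k)}\ch_{\mu+\square}
\longrightarrow V\otimes\ch_\mu.\label{branch}
\end{equation}

Let the arm $\alpha$ of a diagram be its row $\alpha$ if $\alpha\leq r$, and its
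column $\alpha-r$ if $\alpha>r$. On $\bigoplus_\lambda\ch_\lambda$, define
$\Phi_\alpha(k)$ as the restriction attached to the last box of the arm $\alpha$
of $\lambda(k)$ when this box exists and is removable, and as zero otherwise. It
is a contraction.

Consider the diagram in the hook whose row $i\leq r$ has length $s+(r+1-i)m$ and
whose column $j\leq s$ has length $r+(s+1-j)m$. Place it at each of the first
$m$ points of $Y$, and take a unit vector $\psi_m$ in the corresponding
$\ch_\lambda$. A fixed monomial in $\Phi$ and $\Phi^\dag$ involves finitely many
points of $Y$ and changes the arms by bounded amounts. For large $m$, the
diagrams met at these points have the following properties. The last box of each
arm is removable. The boxes addable within the hook are exactly those at the
ends of the $r+s$ arms. The contents of the ends of distinct arms differ by at
least $m-O(1)$.

On the vectors so obtained, (\ref{branch}) gives (\ref{U}), and (\ref{young})
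with $j=1$ gives
\[
R_{12}(k,l)\,\Phi_{\alpha,1}(k)\,\Phi_{\beta,2}(l)
=\pm\,\Phi_{\beta,2}(l)\,\Phi_{\alpha,1}(k)+O(1/m).
\]
The sign is $-$ exactly when $k=l$ and $\alpha=\beta$ is odd. Now tensor
$\Phi_\alpha(k)$, for each odd $\alpha$, with $\kappa_{\alpha,k}$, where the
$\kappa_{\alpha,k}$ are pairwise anticommuting self-adjoint unitaries, and
tensor $\psi_m$ with a unit vector. This preserves (\ref{U}) and turns the sign
into $\epsilon_{\alpha\beta}$. It remains to pass to the limit.
\finprf

For regular $R$, this lemma amounts to a Cuntz representation of a product
system in the sense of \cite{FS}. It provides no continuity in $k$, and so no
Fourier modes.

\subsection{Continuous zero modes}

Given a solution of (\ref{U}) and (\ref{E}), consider the unitary matrices
$u(k,k')=\Phi(k)^\dag\Phi(k')$, of size $r+s$. An entry $u_{\alpha\beta}$ is
called even if $\alpha$ and $\beta$ have the same parity, and odd otherwise. The
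key point is that these entries almost supercommute.

\begin{lem}\label{comm}
For $k,k',l,l'$ in a compact interval,
\[
\big\|u_{\alpha\beta}(k,k')\,u_{\gamma\delta}(l,l')
-\eta\,u_{\gamma\delta}(l,l')\,u_{\alpha\beta}(k,k')\big\|
\leq C\,|k-k'|\,|l-l'|,
\]
where $\eta=-1$ if both entries are odd and $\eta=1$ otherwise. The constant
depends only on $R$ and on the interval. The odd entries of $u(k,k')$ have norm
at most $\sqrt C\,|k-k'|$.
\end{lem}
\prf
For $A\in\mathrm{End}(V\otimes V)$ put
\[
\langle A\rangle=\Phi_{\alpha,1}(k)^\dag\,\Phi_{\gamma,2}(l)^\dag\,A\,
\Phi_{\beta,1}(k')\,\Phi_{\delta,2}(l'),
\]
an operator of norm at most $\|A\|$. By (\ref{M}), the first product is
$\epsilon_{\beta\gamma}\langle R(k',l)\rangle$. By (\ref{M}), then (\ref{E}) and
its adjoint, the second product is
\[
\epsilon_{\alpha\delta}\,\epsilon_{\alpha\gamma}\,\epsilon_{\beta\delta}\,
\big\langle R(k,l)\,R(k,l')^{-1}R(k',l')\big\rangle.
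\]
The four signs multiply to $\eta$. So the norm to be estimated is at most
\begin{equation}
\big\|R(k,l)^{-1}R(k',l)-R(k,l')^{-1}R(k',l')\big\|.\label{curv}
\end{equation}
This matrix is a $C^2$ function of $(k',l')$ which vanishes for $k'=k$ and for
$l'=l$, whence the bound. Finally
$u_{\alpha\beta}(k,k')^\dag=u_{\beta\alpha}(k',k)$, so an odd entry $x$ obeys
$\|x\|^2\leq\|xx^\dag+x^\dag x\|\leq C|k-k'|^2$.
\finprf

Almost commuting operators can be measured together, with a small error. The
next lemma follows the pointer model of \cite{AK}.

\begin{lem}\label{meas}
Let $x_1,\ldots,x_p$ be bounded self-adjoint operators on $\ch$, let
$\delta_1,\ldots,\delta_p>0$, and let $y_1,\ldots,y_p$ be the coordinates of
$\RR^p$. There is a unit vector $\Psi\in L^2(\RR^p;\ch)$ such that, for all $j$,
\[
\|(x_j-y_j)\Psi\|\leq2\delta_j+\sum_{i<j}\delta_i^{-1}\,\|[x_i,x_j]\|.
\]
\end{lem}
\prf
After a Fourier transform, $y_j=-i\partial/\partial t_j$. Let
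$\varphi_j(t)=\delta_j^{1/2}\cos(\pi\delta_jt/2)$ for $|t|\leq1/\delta_j$, and
$0$ elsewhere, so that $\|\varphi_j\|_2=1$ and $\|\varphi_j'\|_2\leq2\delta_j$.
For a unit vector $\xi\in\ch$, take
\[
\Psi(t)=\varphi_1(t_1)\cdots\varphi_p(t_p)\;e^{it_1x_1}\cdots e^{it_px_p}\,\xi.
\]
In $(y_j-x_j)\Psi$, the derivative of $\varphi_j$ contributes at most
$2\delta_j$. What remains is the commutator of $x_j$ with the exponentials
standing to the left of $e^{it_jx_j}$. Each of them contributes at most
$|t_i|\,\|[x_i,x_j]\|$, and $|t_i|\leq1/\delta_i$ on the support of $\Psi$.
\finprf

\begin{prop}\label{cont}
There is a unitary solution $\Phi$ for $(R,R^0)$, on a non-zero separable
Hilbert space, which is strongly continuous on $X$.
\end{prop}
\prf
We first treat an interval. After a smooth change of variable, $X$ is $[0,1]$,
$[0,\infty)$ or $\RR$. Let $Y$ be the set of its dyadic points, and take $\Phi$
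on $Y$ from lemma \ref{discrete}. The letters $I,J$ denote dyadic intervals in
$X$ of length $|I|\leq1$, and $u_I=u(k,k')$ for $I=[k,k']$. We shall measure the
$u_I$, and then remove the measured values by a gauge transformation. The
constants $C$ depend only on $R$ and on a compact set containing the parameters
considered.

\smallskip\noindent\emph{Step 1: ordering the intervals.}
List the unit intervals of $X$ as $X_1,X_2,\ldots$ Let $C_a\geq1$ be a constant
of lemma \ref{comm} valid on $X_1\cup\cdots\cup X_a$, and choose integers
$m_a\geq0$ with $\sum_aC_a2^{-m_a/2}<\infty$. Give the rank $m+m_a$ to each
$I\subset X_a$ of length $2^{-m}$, and list all the intervals by increasing
rank. The sum of $|I|^{1/2}$ over the $I\subset X_a$ of rank at most $\rho$ is
at most $4\cdot2^{(\rho-m_a)/2}$. Hence, for $J\subset X_b$,
\begin{equation}
\sum_a\ \sum_{I\subset X_a,\ \mathrm{rank}\,I\leq\mathrm{rank}\,J}
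C_aC_b\,|I|^{1/2}\,|J|\ \leq\ C\,|J|^{1/2},\label{order}
\end{equation}
with $C$ depending only on $b$.

\smallskip\noindent\emph{Step 2: measurement.}
Fix $M$. Apply lemma \ref{meas} to the real and imaginary parts of the even
entries of $u_I$, for the first $M$ intervals in their order, with
$\delta=|I|^{1/2}$. For an operator matrix $A$, put
$\|A\|_\Psi^2=\sum\|A_{\alpha\beta}\Psi\|^2$. All the matrices below have
entries commuting with the functions of $y$. For such matrices, this seminorm is
unchanged by left multiplication by a unitary operator matrix, and by right
multiplication by a unitary matrix function of $y$.

Assemble the coordinates attached to $I$ into a block diagonal matrix $y_I$,
with blocks of sizes $r$ and $s$. Lemmas \ref{comm} and \ref{meas} and the bound
(\ref{order}) give $\|u_I-y_I\|_\Psi\leq C|I|^{1/2}$, with $C$ independent of
$M$. The odd entries are covered by the last assertion of lemma \ref{comm}.

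Let $g_I(y)\in\mathsf G=U(r)\times U(s)$ be a Borel choice of the unitary factor
in the polar decomposition of $y_I$. As $u_I$ is unitary, every unit vector
$v\in\CC^{r+s}$ obeys
\[
\big|\,\|y_Iv\|-1\,\big|\;\|\Psi(y)\|\leq\|(u_I-y_I)(v\otimes\Psi(y))\|.
\]
Square this, sum over an orthonormal basis of eigenvectors of $y_I^\dag y_I$,
and integrate over $y$. This yields $\|y_I-g_I\|_\Psi\leq\|u_I-y_I\|_\Psi$, so
\begin{equation}
\|u_I-g_I\|_\Psi\leq C|I|^{1/2}.\label{ug}
\end{equation}
Put $g_I=\II$ for the intervals beyond the first $M$. Each estimate below holds
for a given interval once $M$ is large enough.

\smallskip\noindent\emph{Step 3: gauge transformation.}
Let $I'$ and $I''$ be the left and right halves of $I$. Since
$u_I=u_{I'}u_{I''}$, we have
\[
u_I-g_{I'}g_{I''}=u_{I'}(u_{I''}-g_{I''})+(u_{I'}-g_{I'})g_{I''},
\]
and (\ref{ug}) gives
\begin{equation}
\|g_I-g_{I'}g_{I''}\|_\Psi\leq C|I|^{1/2}.\label{gg}
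\end{equation}
Let $\mathrm{dist}$ be the geodesic distance on $\mathsf G$ defined by the
Hilbert-Schmidt norm. It is bi-invariant, and equivalent to the distance given
by that norm. We define Borel functions $e(k)$ of $y$, with values in
$\mathsf G$, for $k\in Y$. At the integers, take $e(0)=\II$ and
$e(k)=g_{[k,k+1]}\,e(k+1)$. At the midpoint of $I=[k,k']$, take a geodesic
midpoint of $g_{I'}^{-1}e(k)$ and $g_{I''}e(k')$. The functions
$\theta_I=\mathrm{dist}(e(k),g_Ie(k'))$ vanish when $|I|=1$, and
\[
\theta_{I'}=\theta_{I''}
=\tfrac12\,\mathrm{dist}\big(e(k),g_{I'}g_{I''}e(k')\big)
\leq\tfrac12\,\theta_I+\tfrac12\,\mathrm{dist}(g_I,g_{I'}g_{I''}).
\]
Since $\frac12<2^{-1/2}$, induction and (\ref{gg}) give
$\|\theta_I\Psi\|\leq C|I|^{1/2}$.

The matrices $e(k)$ are block diagonal, so $e_1e_2$ commutes with $R^0_{12}$.
Their entries commute with each other and with those of $\Phi$. Hence
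$\Phi(k)e(k)$ is again a unitary solution for $(R,R^0)$. For $I=[k,k']$,
\[
\|\Phi(k')e(k')-\Phi(k)e(k)\|_\Psi=\|u_Ie(k')-e(k)\|_\Psi
\leq\|u_I-g_I\|_\Psi+\|\theta_I\Psi\|\leq C|I|^{1/2}.
\]

\smallskip\noindent\emph{Step 4: extension to $X$.}
Pass to the limit $M\to\infty$. We get a unitary solution on $Y$, again denoted
$\Phi$, with a cyclic vector $\psi$ on which the last estimate holds for every
dyadic interval. An interval with ends in $Y$ and length at most $1$ is a union
of adjacent dyadic intervals, with at most two of each length. So, on compact
sets,
\begin{equation}
\|(\Phi_\alpha(k)-\Phi_\alpha(k'))\,\xi\|\leq C_\xi\,|k-k'|^{1/2},
\qquad k,k'\in Y,\label{hold}
\end{equation}
for $\xi=\psi$. Relations (\ref{E}) and (\ref{M}) move $\Phi_\alpha(k)$ to the
right of any entry of $\Phi(l)$ or $\Phi(l)^\dag$, at the cost of coefficients
which are locally Lipschitz in $k$. Thus (\ref{hold}) passes from $\xi$ to its
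images by these entries, with constants locally uniform in $l$. In particular it
holds on the dense subspace generated by $\psi$. By this uniformity, used at
$l=k'$, and the identity
\[
\Phi(k)^\dag-\Phi(k')^\dag=\Phi(k)^\dag\big(\Phi(k')-\Phi(k)\big)\Phi(k')^\dag,
\]
the same bound holds there for $\Phi^\dag$. So $\Phi$ and $\Phi^\dag$ extend to
strongly continuous functions on $X$. They are uniformly bounded, hence
(\ref{U}) and (\ref{E}) extend too.

\smallskip\noindent\emph{Step 5: the circle.}
For $X=\RR/\ZZ$, construct $\Phi$ on $[0,1]$ and put $z=u(0,1)$. Because
$R(0,l)=R(1,l)$, the bound (\ref{curv}) vanishes for $\{k,k'\}=\{0,1\}$, and the
odd entries of $z$ are zero. By (\ref{E}) and (\ref{M}),
\begin{align*}
u_{\alpha\beta}(k,k')\,\Phi_{\gamma,2}(l)&=\epsilon_{\beta\gamma}\,
\Phi_{\alpha,1}(k)^\dag R_{12}(k',l)^{-1}\,\Phi_{\gamma,2}(l)\,
\Phi_{\beta,1}(k'),\\
\Phi_{\gamma,2}(l)\,u_{\alpha\beta}(k,k')&=\epsilon_{\alpha\gamma}\,
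\Phi_{\alpha,1}(k)^\dag R_{12}(k,l)^{-1}\,\Phi_{\gamma,2}(l)\,
\Phi_{\beta,1}(k').
\end{align*}
So the even entries of $z$ and of $z^\dag=u(1,0)$ commute with all entries of
$\Phi$. They lie in the center of the von Neumann algebra generated by $\Phi$.
Write $z=e^{i\vartheta}$, with $\vartheta$ bounded, self-adjoint, block diagonal
and with central entries. Then $\Phi(k)e^{-ik\vartheta}$ is a strongly
continuous unitary solution taking the same value at $0$ and at $1$.
\finprf

\subsection{The vertex operator}

As $R$ is physical, $\cf_n$ can be identified with the functions invariant under
the $b_i$. The square integrable ones make up the usual Hilbert Fock space. The
operator $T(k)$ acts there by multiplication by the unitary matrices $\Gamma_n$.
It is thus unitary, and strongly continuous by dominated convergence.

\begin{theo}\label{th2}
Let $X$ be an interval or a circle, $R$ a physical $R$-matrix of class $C^2$,
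and $R^*:X\times X\to\mathrm{End}(V'\otimes V')$ a function of class $C^2$. The
following are equivalent.
\begin{enumerate}
\item[(i)] There is a well-bred vertex operator $L(k)$, with zero modes acting
on a separable Hilbert space, which is unitary, strongly continuous in $k$, and
obeys $R_{12}L_1L_2=L_2L_1R^*_{12}$.
\item[(ii)] $R^*$ is a physical $R$-matrix of the same type as $R$.
\end{enumerate}
In that case one may take
\begin{equation}
L(k)=T(k)\,\Phi(k)\,\Phi'(k)^\dag,\label{L}
\end{equation}
where $\Phi$ and $\Phi'$ are given by property \ref{cont} for $R$ and for
$(R^*)^{-1}$, and act on different tensor factors. If in addition $R$ is
regular, $L$ can be chosen so that $\cu_{R,R^*}$ is represented faithfully.
\end{theo}
\prf
Assume (ii). Inverting the relation for $\Phi'$ gives
$R^0_{12}\,\Phi_1'^\dag\Phi_2'^\dag=\Phi_2'^\dag\Phi_1'^\dag\,R^*_{12}$. So
$K=\Phi\,\Phi'^\dag$ obeys
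\[
R_{12}K_1K_2=\Phi_2\Phi_1\,R^0_{12}\,\Phi_1'^\dag\Phi_2'^\dag=K_2K_1R^*_{12}.
\]
It is unitary and strongly continuous. Theorem \ref{th1} and property \ref{dec}
give (i).

Assume (i). The constant term $K$ is a unitary solution, so
$R^*_{12}=(K_2K_1)^{-1}R_{12}K_1K_2$. This is a unitary matrix, and
$R^*_{12}R^*_{21}=\II$. Applying both sides of (\ref{YBE}) to $K_1K_2K_3$ gives
the Yang-Baxter equation for $R^*$. When all parameters equal $k$, the unitary
$K_n\cdots K_1$ intertwines the $\cs_n$-modules $V'^{\otimes n}\otimes\ch$ and
$V^{\otimes n}\otimes\ch$. The same diagrams occur in both, so the types agree.

Finally, let $R$ be regular, so that $\Phi$ is a column and $\Phi'^\dag$ is a
row. For a given word, the column $\Phi_1\cdots\Phi_n$ is surjective and the row
$\Phi_1'^\dag\cdots\Phi_n'^\dag$ is injective. Each therefore has linearly
independent entries, and so does $K_1\cdots K_n$. Let $\phi$ run over a
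countable set of real continuous functions on $X$, dense for locally uniform
convergence. Replace $K(k)$ by $\bigoplus_\phi e^{i\phi(k)}K(k)$, which is still
a strongly continuous unitary solution.

Choose one word in each multiset $\nu$. By (\ref{RLL}), every element of
$\cu_{R,R^*}$ is a finite sum $\sum_\nu Z_\nu$, where $Z_\nu$ is a linear
combination of the entries of $L_1\cdots L_n$ at the chosen word. Suppose it
acts as zero. Restricting to the vacuum of $\cf_R$, we get
\[
\sum_\nu\exp\Big(i\sum_{k\in\nu}\phi(k)\Big)\,Z_\nu(K)=0
\]
for every $\phi$, where the inner sum counts multiplicities. By density, the
phases at the finitely many points involved are arbitrary. Distinct characters
of a torus are linearly independent, so each $Z_\nu(K)$ vanishes. Hence all the
coefficients of $Z_\nu$ are zero.
\finprf

\begin{rmk}\label{alg}\rm
If $R$ and $R^*$ are only unitary and regular, on an arbitrary set $X$, an
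invertible well-bred solution of (\ref{RLL}) still exists. Let
$\ch_\nu\subset E_\nu$ be the space of invariants of the $b_i$. By regularity
the stabilizers act trivially, so evaluation at any word identifies $\ch_\nu$
with $V^{\otimes n}$. Restriction to the words beginning with $k$ is then a
bijection $\Phi(k):\ch_{\nu+k}\to V\otimes\ch_\nu$, and
$R_{12}\Phi_1\Phi_2=\Phi_2\Phi_1$. It induces an invertible $\Phi(k)$ on the
quotient of $\prod_\nu\ch_\nu$ by the families which vanish at all $\nu$
containing some multiset $\nu_0$. One takes $L=T\,\Phi\,\Phi'^{-1}$, with
$\Phi'$ built in the same way from $(R^*)^{-1}$. No continuity is claimed here.
\end{rmk}

\section{Application to integrable systems\label{s:hier}}

Let $X\subset\CC$ and let $R$ be any $R$-matrix. By remark \ref{other}, there is
a normal ordered series $H^{(p)}$ which acts on $\cf_n$ as multiplication by
$k_1^p+\cdots+k_n^p$. For unitary $R$ it is the Hamiltonian
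$\int dk\,k^p\,a^\dag(k)a(k)$ of \cite{Rag}, since both act in the same way on
$\cf_R$.

\begin{prop}
The $H^{(p)}$ commute with each other and with every well-bred vertex operator.
In particular, the operators of theorems \ref{th1} and \ref{th2} are integrals
of motion of the hierarchy.
\end{prop}
\prf
Scalar functions of $k_1,\ldots,k_n$ commute with each other and with
$\Gamma_nK_\infty$. Apply lemmas \ref{char} and \ref{faith}.
\finprf

\begin{rmk}\rm
Property \ref{cont} also gives a free field realization of $\ca_R$. Let
$\chi_\alpha$, $\chi^\dag_\alpha$ be the generators of $\ca_{R^0}$, that is $r$
free bosons and $s$ free fermions, commuting with $\Phi$. By (\ref{U}),
(\ref{E}) and (\ref{M}), the fields
$a(k)=\sum_\alpha\Phi_\alpha(k)\chi_\alpha(k)$ and their adjoints obey the ZF
relations. When $R$ is regular, one boson suffices, whatever the value of $N$.
\end{rmk}

\section{Examples\label{s:ex}}

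\subsection{The quantum group $\cu_q(gl_N)$}

Let $X$ be a single point, let $q\neq0$ not be a root of unity, and take
\[
R=q\Big(q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ii}\otimes E_{jj}
+(q-q^{-1})\sum_{i<j}E_{ij}\otimes E_{ji}\Big).
\]
For $N=2$ this is the case excluded in \cite{Rag}. The algebra $\ca_R$ is that
of the $q$-oscillators of \cite{PW}, and corollary \ref{hecke} with $Q=q^2$
gives a series $T^+=T$. By remark \ref{other}, replacing each $R_{\infty i}$ by
$R_{i\infty}^{-1}$ gives a second series $T^-$. As in theorem \ref{th1},
\[
R_{12}T_1^\pm T_2^\pm=T_2^\pm T_1^\pm R_{12},\qquad
R_{12}T_1^+T_2^-=T_2^-T_1^+R_{12},
\]
which are the exchange relations of $\cu_q(gl_N)$. At roots of unity, one uses
(\ref{T}) instead of the corollary.

\subsection{The nonlinear Schr\"odinger equation}

For real $g\neq0$, the matrix $R=(k_1-k_2+igP)/(k_1-k_2+ig)$ is smooth, physical
and regular on $\RR$. Its hierarchy is that of the $N$-component nonlinear
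Schr\"odinger equation \cite{MRSZ}. Corollary \ref{hecke} with $Q=1$ gives all
the Yangian charges in closed form. Theorem \ref{th2} applies when $R^*$ is the
same matrix with any other real coupling $g^*\neq0$ and any size $N'$.

\subsection{The elliptic quantum group $\ca_{q,p}(\widehat{gl_2})$}

Let $0<q<1$, and call $p$ admissible if $0<p<1$ and $q^2\notin p^{\ZZ}$. Put
\[
f(z)=\frac{(qz;p)_\infty}{(q^{-1}z;p)_\infty},\qquad
\kappa(z)=\frac{(pq^4z^2;p,q^4)_\infty\,(pz^2;p,q^4)_\infty}
{(pq^2z^2;p,q^4)^2_\infty}.
\]
We take the eight-vertex matrix of \cite[section 2]{FIJKMY} without its scalar
factor $\rho$, which does not depend on $p$. This matrix $R(z;p)$, $z=z_1/z_2$,
has the eigenvectors $e_1\otimes e_1\pm e_2\otimes e_2$ and
$e_1\otimes e_2\pm e_2\otimes e_1$, with respective eigenvalues
\[
A_\pm=\frac{\kappa(z^{-1})}{\kappa(z)}\,
\frac{f(\pm p^{1/2}z^{-1})}{f(\pm p^{1/2}z)},\qquad
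B_\pm=\frac{\kappa(z^{-1})}{\kappa(z)}\,\frac{q\pm z}{1\pm qz}\,
\frac{f(\mp pz^{-1})}{f(\mp pz)}.
\]
For admissible $p$, these functions are analytic and of modulus one on $|z|=1$,
and $z\to1/z$ inverts them. At $z=1$ they equal $1,1,1,-1$. So $R$ is smooth,
physical and regular on the unit circle. As in \cite{Rag}, the algebra
$\ca_{q,p}(\widehat{gl_2})_c$ is defined by (\ref{RLL}), with $R^*=R(z;p^*)$ and
$p^*=pq^{-2c}$. We take the spectral parameters on the unit circle.

\begin{coro}
Let $c$ be real, with $p$ and $p^*$ admissible. Then
$\ca_{q,p}(\widehat{gl_2})_c$ is faithfully realized by a unitary, strongly
continuous, well-bred vertex operator, which commutes with the hierarchy of
$\ca_R$. An invertible well-bred realization without zero modes exists if and
only if $c=0$.
\end{coro}
\prf
The first assertion follows from theorem \ref{th2}, and for $c=0$ the operator
$T$ needs no zero modes. Conversely, without zero modes, property \ref{dec}
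shows that $R$ and $R^*$ have the same eigenvalues at each point of the circle.
By analyticity, the four functions agree up to a fixed permutation. Only $B_\mp$
takes the value $-1$ at $z=\pm1$, so $B_+/B_-$ is the same function for $p$ and
for $p^*$. Its negative zeros are the points $-qp^n$, $n\in\ZZ$. Hence $p^*=p$.
\finprf

The Fourier modes of $L(z)$ are contractions, and those of $R$ and $R^*$
decrease exponentially. So the infinite sums which express (\ref{RLL}) in modes
converge in operator norm.

\section{Conclusion and perspectives\label{s:concl}}

The Yang-Baxter equation is the only condition for the well-bred vertex operator
to exist, and (\ref{T}) gives this operator explicitly. A central charge can
only be carried by zero modes. For physical $R$-matrices of class $C^2$, the
type is the only obstruction to a unitary and continuous realization of
$RLL=LLR^*$. For regular ones there is no obstruction, and the realization can
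be made faithful.

Some questions are not settled here. Our operators are defined for physical
values of the spectral parameter only. We have not continued them analytically,
so the quantum determinant of \cite{FIJKMY} is not defined on our modules; nor
have we imposed the parity condition of that paper. We do not claim that these
modules have a highest weight, and their relation with those of \cite{JKOS}
remains to be understood. Finally, when $R^*\neq R$ and the matrices are not
physical, we only have the algebraic statement of remark \ref{alg}.

\end{document}
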